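# Crystalline order of the emergent Lieb lattice with gapless fermions, interactions and mobile composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly attractive Fermi mixture in a square optical lattice has been predicted to assemble into a Lieb lattice. The prediction rests on small-lattice numerics at zero temperature with immobile pairs. We prove that the Lieb lattice is the exact ground state at every filling of the excess fermions when the intra-band tunneling is small. At the originally proposed filling we give explicit bounds on this tunneling, one of them sharp at weak hybridization. Our main result is that the long-range order survives at positive temperature under every weak, translation-invariant, finite-range perturbation. This includes interactions and quantum tunneling of the pairs, and it requires no gap in the fermion spectrum. With a spin-orbit term, the self-assembled ground state is a Chern insulator.

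---

The geometry seen by a cold atom need not be the one imposed by the lasers. Dutta, Przysiężna and Lewenstein [1] considered an imbalanced attractive Fermi mixture in which every minority atom is bound into a composite. They found that the composites form a checkerboard, on which the excess fermions see two Lieb lattices. Their evidence was simulated annealing on up to $16\times16$ sites, with static composites and Hartree-Fock interactions. Related structures were later found numerically in shaken lattices [2].

Rigorous results exist for the related Falicov-Kimball model. Checkerboard order is known at the particle-hole symmetric point [3] and segregation at strong coupling [4]. Correlated hopping has been treated by strong-coupling expansion [5]. Quantum motion of the heavy particles can be added when the reference Hamiltonian is classical and gapped [6], and recent work removes the gap assumption for classical spin models [7]. With a Fermi sea present, segregation has been shown in the ground state of the asymmetric Hubbard model [8]. None of these results covers the model of Ref. [1]. It lacks the particle-hole symmetry used in Ref. [3], and its Fermi level can lie where a flat band touches a dispersive one.

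In this paper we prove that the emergent lattice exists in the thermodynamic limit. We first show that its domain walls cost an energy proportional to their length. We then show that this zero-temperature bound alone implies long-range order in the fully quantum, interacting system at low temperature. To our knowledge the second step is new for a gapless Fermi sea.

## I. Model

We use the low-energy model of Ref. [1] on a torus of $N=L^2$ sites, with $L$ even and large. Let $n_i\in\{0,1\}$ count the composites at site $i$. An empty site offers the excess fermions an $s$ orbital. An occupied site offers $p_x$ and $p_y$ orbitals at energy $\Delta$. Each site thus has six states.

The numbers of empty and occupied sites are $N_0$ and $N_1$. The number of excess fermions is $\hat M$, and their filling per site is $m$. Reference [1] takes $N_1=N/2$ and $m=1/2$.

Define $\sigma_i=(-1)^{i_x+i_y}(2n_i-1)$. The two checkerboards are $\sigma\equiv\pm1$. A nearest-neighbour bond is a *wall bond* if $\sigma_i\ne\sigma_j$, that is, if both ends are empty or both are occupied. We denote the numbers of these two types by $b_{00}$ and $b_{11}$, and put $b=b_{00}+b_{11}$. Counting bonds gives

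$$N_1-N/2=(b_{11}-b_{00})/4. \tag{1}$$

## II. Modified Hamiltonian

The Hamiltonian is $H=H_0+V$, with

$$
\begin{aligned}
H_0={}&\sum_{i,\,\delta=x,y}\Big[J\,p^\dagger_{\delta i}(s_{i+\hat\delta}-s_{i-\hat\delta})-J_0\,s^\dagger_is_{i+\hat\delta}+J_p\,p^\dagger_{\delta i}p_{\delta,i+\hat\delta}+{\rm h.c.}\Big]\\
&+\lambda\sum_i\sum_{j=i\pm\hat x\pm\hat y}\big(-{\rm i}\,p^\dagger_{xi}p_{yj}+{\rm h.c.}\big)+\Delta\sum_{i,\delta}p^\dagger_{\delta i}p_{\delta i}-\mu\hat M-\nu N_1 .
\end{aligned}\tag{2}
$$

A term is omitted whenever one of its orbitals is absent. In the notation of Ref. [1], $J=J_{01}$ and $J_p=J_1+2J_{11}$. We assume $J\neq0$ throughout. The spin-orbit coupling $\lambda$ is that of Ref. [9], and it vanishes in the original model.

The perturbation is $V=\sum_X V_X$, where $X$ runs over all $r\times r$ squares. The $V_X$ are translates of one Hermitian operator, even in the fermion operators, with norm at most $\varepsilon$. They need not commute with the $n_i$. Examples are the three-body term and the truncated dipolar interaction of Ref. [1], and the tunneling of minority atoms or whole composites.

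Let $\Omega(n)$ be the lowest eigenvalue of $H_0$ in the configuration $n$, and $\Omega_{\rm CH}$ its checkerboard value. We say that the *Peierls bound* holds if, for some $c>0$ and all large even $L$,

$$\Omega(n)\ge\Omega_{\rm CH}+c\,b(n)\qquad\text{for every }n. \tag{3}$$

The two checkerboards are then the only ground-state configurations. The same is true at fixed $N_1=N/2$ and a fixed fermion number compatible with $\mu$.

By Eq. (1), it is enough to prove at $\nu=0$ that

$$\Omega(n)\ge\Omega_{\rm CH}+\nu_L(N_1-N/2)+c_0b_{00}+c_1b_{11}, \tag{4}$$

where the coefficients converge as $L\to\infty$ and $\lim(c_0+c_1)>0$. A suitable $\nu$ then gives Eq. (3).

## III. Dynamical Lieb lattice

Set $J_0=J_p=0$ for the moment, and give every site all three orbitals. This defines a translation-invariant *parent* Hamiltonian $h$. After a phase change of the $s$ orbital, its Bloch matrix is

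$$h(k)=\begin{pmatrix}0&v^T\\ v&\Delta+gY\end{pmatrix},\qquad v=2J\begin{pmatrix}\sin k_x\\ \sin k_y\end{pmatrix},\qquad g=4\lambda\cos k_x\cos k_y, \tag{5}$$

where $Y$ is the second Pauli matrix. Its bands are $\epsilon_1\le\epsilon_2\le\epsilon_3$.

The physical one-body Hamiltonian is $\Pi h\Pi$, where $\Pi$ projects on the orbitals that are present. We can write

$$\Pi=\tfrac12(1+\sigma\tau), \tag{6}$$

with $\tau=(-1)^{i_x+i_y}$ on $p$ orbitals and $\tau=-(-1)^{i_x+i_y}$ on $s$ orbitals. The operator $\tau$ commutes with $h$. A checkerboard therefore selects an invariant subspace of the parent, while every other configuration cuts some of its bonds. Cutting bonds also raises the energy in the segregation proof of Ref. [4], and we adapt that idea.

**Theorem 1.** *Let $\Delta$ and $\lambda$ be arbitrary, and let $\min\epsilon_1<\mu<\max\epsilon_3$. There is $c_*>0$ such that the Peierls bound holds, for a suitable $\nu$, whenever $|J_0|+|J_p|<2c_*$.*

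This covers every filling $0<m<3/2$, including the metallic ones. Appendix A gives the proof and a formula for $c_*$. At the filling of Ref. [1] we obtain closed-form conditions, proved in Appendix B.

**Theorem 2.** *Let $\lambda=0$. The Peierls bound holds, for a suitable $\nu$ and a $\mu$ compatible with $m=1/2$, in each of the following cases:*

*(a) $\Delta>0$ and $\;4|J_0|+2|J_p|<\Delta-24J^2/\Delta$;*

*(b) $\Delta<0$ and $\;|J_p|<\dfrac{2J^2}{|\Delta|}\Big(1-\dfrac{4|J_0|}{|\Delta|}-\dfrac{24J^2}{\Delta^2}\Big)$;*

*(c) $\Delta$ is arbitrary and $\;J_0^2+|J_p|\sqrt{\Delta^2+16J^2}\le J^2$.*

To test these bounds, compare the checkerboard with the segregated configuration, in which the composites fill half of the torus. We fix $N_1=N/2$ and $m=1/2$.

Suppose first that $0<\Delta<4|J_0|+2|J_p|$. At $J=0$ the checkerboard has energy zero. The $s$ and $p$ bands of the segregated configuration overlap, so its energy is negative and of order $N$. The $J$ term changes any energy by at most $2N|J|$, so segregation is still favoured at small $J$. Thus **condition (a) is sharp as $J\to0$**. The statement in Ref. [1] that any $J\ne0$ suffices for $\Delta>0$ needs this threshold.

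For $\Delta<0$, the checkerboard energy per site is at least $\Delta/2-2J^2/|\Delta|$. Half filling the $p$ chains of the segregated configuration gives $\Delta/2-2|J_p|/\pi+o(1)$. As $\Delta\to-\infty$, the critical $|J_p|$ therefore lies between $2J^2/|\Delta|$ and $\pi J^2/|\Delta|$. The estimate $2\pi J^2/|\Delta|$ of Ref. [1] is too large by at least a factor of two.

## IV. Temperature, interactions and tunneling of the composites

Self-assembly requires composites that can move, and the topological phases proposed in Ref. [1] require interactions. Our main result allows both.

**Theorem 3.** *Assume the Peierls bound. For every $r$ and every $\eta>0$ there are $\varepsilon_0,T_0>0$, independent of $L$, with the following property. For $\varepsilon\le\varepsilon_0$, $0<T\le T_0$ and all large even $L$, the Gibbs state of $H_0+V$ satisfies*

$$\langle\sigma_i\sigma_j\rangle\ge1-\eta\qquad\text{for all sites }i,j. \tag{7}$$

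*If $V$ commutes with all $n_i$, then $H_0+V$ also obeys Eq. (3), with $c/2$ in place of $c$.*

The theorem applies throughout the regions of Theorems 1 and 2. It assumes nothing about the state of the interacting fermions. Whether they become a Hall insulator, a nematic or a superfluid, the lattice beneath them stays ordered.

The proof, in Appendices C and D, avoids expanding in $V$. We place an auxiliary perfect crystal next to the system and transfer a domain wall into it with a position-dependent beam splitter. The Peierls bound for the auxiliary crystal shows that the system loses energy $c$ per wall bond. In two dimensions the beam splitter can be switched off logarithmically over a distance $R$, at a cost of only $O(1/\ln R)$ per bond.

The ingredients we borrow are Dobrushin's shift of contour interiors [10], localization in Fock space [11], the logarithmic cutoff of Mermin-Wagner arguments [12], and Agmon's exponential weights [13].

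## V. Dynamical topological insulators

Theorem 1 places no restriction on $\lambda$, so the crystal and the topological gap can coexist.

**Corollary.** *Let $\lambda\ne0$ and $\Delta<4|\lambda|$, and take $\max\epsilon_1<\mu<\min(0,\Delta)$, which is a nonempty interval. Choose $J_0$, $J_p$ and $\nu$ as in Theorem 1, and let $V$ be a sufficiently weak finite-range density-density interaction of the excess fermions. Then the composites form a checkerboard in the ground state, and the Hall conductivity is $\pm2$ conductance quanta.*

*Proof.* On a checkerboard, $J_0$ and $J_p$ drop out and the bands are those of Eq. (5). Put $E_0=\min(0,\Delta)$. For $v\neq0$ we have $\epsilon_1<E_0<\epsilon_3$. Moreover

$$\det(E-h)=E[(E-\Delta)^2-g^2]-(E-\Delta)|v|^2$$

is nonnegative at $E=E_0$. Hence $\epsilon_2\ge E_0$, and by continuity this holds for all $k$. At $v=0$ we have $\epsilon_1=\Delta-4|\lambda|<E_0$. So $\mu$ lies in a gap.

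The gauge in which the lowest eigenvector has a positive $s$ component is smooth except at the zeros of $v$. Near each zero the eigenvector is a circular $p$ orbital with the phase of $-(v_x+{\rm i}\,{\rm sgn}(g)\,v_y)$. The winding number is ${\rm sgn}(g)\,{\rm sgn}\det(\partial v/\partial k)={\rm sgn}\,\lambda$. The reduced Brillouin zone contains two zeros, so the Chern number is $\pm2$.

With $V$ included, Theorem 3 keeps the checkerboard as the ground-state configuration. For gapped free fermions on a periodic two-dimensional lattice, a sufficiently weak short-range density-density interaction leaves the zero-temperature Kubo Hall conductivity unchanged [14]. ∎

## VI. Conclusion

We have proved that the emergent Lieb lattice is a stable phase of the effective model. It exists at every filling of the excess fermions, and it persists at positive temperature with interactions and mobile composites.

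Our results have limits. The constants $\varepsilon_0$ and $T_0$ are far too small to serve as experimental estimates, and Eq. (7) is a grand-canonical statement. Theorem 2 gives sufficient conditions rather than the full phase boundary. In Sec. V time reversal is broken explicitly, so the spontaneous Hall state proposed in Ref. [1] remains a mean-field prediction.

## Appendix A: Derivation of Theorem 1

Put $J_0=J_p=\nu=0$ and write $A=h-\mu=A_+-A_-$ for the positive and negative parts. Let $\gamma$ project on the negative spectral subspace of $\Pi A\Pi$, and let $\gamma'=\Pi-\gamma$. Then

$$\Omega(n)={\rm Tr}\,A\gamma=-{\rm Tr}\,\Pi A_-+\mathcal D,\qquad \mathcal D={\rm Tr}\,A_+\gamma+{\rm Tr}\,A_-\gamma'\ge0 .$$

This is Berezin's inequality [15] with its remainder. By translation invariance, ${\rm Tr}\,\Pi A_-$ is affine in $N_1$. On a checkerboard $\mathcal D=0$.

Let $W=\max\epsilon_3-\min\epsilon_1$. Splitting $\Pi=\gamma+\gamma'$ gives, in Hilbert-Schmidt norm,

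$$\|A_+^{1/2}\Pi A_-^{1/2}\|_2\le(\|A_-\|\,{\rm Tr}A_+\gamma)^{1/2}+(\|A_+\|\,{\rm Tr}A_-\gamma')^{1/2}\le(W\mathcal D)^{1/2}.$$

By Eq. (6), the square of the left side is $\frac14{\rm Tr}\,A_+\sigma A_-\sigma$. With $\hat\sigma$ the unitary Fourier transform of $\sigma$,

$$\mathcal D\ge\frac1{4W}\sum_q|\hat\sigma_q|^2S_L(q),\qquad S_L(q)=\frac1N\sum_k{\rm tr}\,[A_+(k+q)A_-(k)]\ge0. \tag{A1}$$

As $L\to\infty$, $S_L$ converges uniformly to a continuous function $S$.

**Positivity of $S(q)$ for $q\neq0$.** For $v\ne0$, eigenvalue interlacing shows that $\epsilon_1$ and $\epsilon_3$ are simple, with

$$\epsilon_1<\min(0,\Delta-|g|),\qquad \epsilon_3>\max(0,\Delta+|g|).$$

Their eigenvectors $u_1,u_3$ are proportional to $\big(1,(\epsilon-\Delta-gY)^{-1}v\big)$. The integrand of $S(q)$ is at least

$$(\epsilon_3(k+q)-\mu)_+\,(\mu-\epsilon_1(k))_+\,|\langle u_3(k+q),u_1(k)\rangle|^2 .$$

One of the first two factors is positive almost everywhere, and the other is positive on a nonempty open set. The last factor is real analytic on the zone with finitely many points removed. It therefore suffices to find one $k$ where it is nonzero.

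Let primes denote values at $k+q$. The real part of the unnormalized overlap is

$$1-\frac{(\epsilon_3'-\Delta)(\Delta-\epsilon_1)-gg'}{[(\epsilon_3'-\Delta)^2-g'^2]\,[(\epsilon_1-\Delta)^2-g^2]}\;v\cdot v',$$

and the fraction is positive. If $q_x\ne0$, take $k=(-q_x/2,0)$. Then $v\cdot v'=-4J^2\sin^2(q_x/2)<0$, so the overlap is nonzero. The case $q_y\neq0$ is the same.

**Weight of $\hat\sigma$ away from $q=0$.** Let $f_i=\sigma_{i+\hat x}-\sigma_i$ and $\omega_x=2-2\cos q_x$, and let $b_x$ count the horizontal wall bonds. Two consecutive values of $f$ cannot be equal and nonzero, so $|f_{i+\hat x}-f_i|\ge|f_i|$. Hence

$$\sum_q|\hat\sigma_q|^2\omega_x^2\ \ge\ \sum_q|\hat\sigma_q|^2\omega_x=4b_x .$$

Since $\omega_x(\omega_x-\frac12)\le14$, the momenta with $\omega_x\ge\frac12$ carry weight at least $b_x/7$. The same holds in the $y$ direction. So the compact set $\{\max(\omega_x,\omega_y)\ge\frac12\}$ carries weight at least $b/14$.

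Let $S_*>0$ be the minimum of $S$ on this set. For large $L$, Eq. (A1) gives $\mathcal D\ge c_*b$ with $c_*=S_*/(60W)$.

The $J_0$ and $J_p$ terms act only on wall bonds, and their total norm is at most $|J_0|b_{00}+|J_p|b_{11}$. This gives Eq. (4) with $c_0+c_1=2c_*-|J_0|-|J_p|$. ∎

## Appendix B: Derivation of Theorem 2

Let $B$ be the $s\to p$ hopping matrix of the configuration, with entries $0,\pm1$. For a Hermitian matrix $u$ and any matrix $F$,

$$\text{sum of negative eigenvalues of }\begin{pmatrix}u&F^\dagger\\F&0\end{pmatrix}\ \ge\ \tfrac12{\rm Tr}\,u-{\rm Tr}\sqrt{u^2/4+F^\dagger F}. \tag{B1}$$

To see this, write the matrix as $\begin{pmatrix}u/2&0\\F&0\end{pmatrix}$ plus its adjoint, and use the triangle inequality for the trace norm. We set $\nu=0$. All lower bounds below are attained on the checkerboards.

### 1. Cases (a) and (b)

We treat two situations in parallel:

- **(s)** $J_p=0$, $\mu=\Delta$, $w=4|J_0|/|\Delta|<1$. The index $a$ runs over present $s$ orbitals, $d=4$, and $M=B^TB$.
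- **(p)** $J_0=0$, $\mu=0$, $\Delta>0$, $w=2|J_p|/\Delta<1$. The index $a$ runs over present $p$ orbitals, $d=2$, and $M=BB^T$.

Let $k_a$ count the wall bonds at $a$, taken along its own axis for a $p$ orbital. Then $M_{aa}=d-k_a$.

On a wall bond, a hopping term of amplitude $t$ is bounded below by $-|t|$ times the number of particles on its two orbitals. It is also bounded below by $-|t|$ times the number of holes. Use holes in situation (s) with $\Delta>0$, and particles otherwise. Equation (B1) then gives $\Omega\ge-G$, up to a term proportional to $N_0$, where

$$G={\rm Tr}\big[\sqrt{u^2/4+J^2M}-u/2\big],\qquad u_a=|\Delta|(1-wk_a/d).$$

Call $a$ *regular* if $k_a=0$ and *defective* otherwise. Let $P$ project on the regular orbitals, and let $M_0$ be the parent version of $M$. Then $PMP=PM_0P$.

Put $f(x)=\sqrt{\Delta^2/4+J^2x}-|\Delta|/2$. By concavity, deleting all off-diagonal elements that involve a defective orbital can only increase $G$. Thus

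$$G\le{\rm Tr}f(PM_0P)+\sum_{a\ \rm defective}\frac{J^2(d-k_a)}{u_a}.$$

Let $\kappa=J^4/|\Delta|^3$ and $\bar f=f(M_0)_{aa}$. The function $f(x)+\kappa x^2$ is convex for $x\ge0$. Berezin's inequality, used as in Ref. [16], gives

$${\rm Tr}f(PM_0P)\le\bar f\,{\rm Tr}P+\kappa\,\mathcal N .$$

Here $\mathcal N$ counts the pairs with $a$ regular, $a'$ defective or absent, and $(M_0)_{aa'}=\pm1$.

Convexity also gives $f(x)\ge J^2x/|\Delta|-\kappa x^2$. Together with $(d-k)/(1-wk/d)\le d-(1-w)k$, this bounds each defective term by

$$\bar f+\kappa\,(M_0^2)_{aa}-(1-w)k_aJ^2/|\Delta| .$$

It remains to count.

- In (s), $(M_0^2)_{aa}=20$ and $\sum k_a=2b_{00}$. At most $2b_{11}$ pairs end on an absent orbital. At most three pairs end on each of the at most $2b_{00}$ defective orbitals. The coefficient of $\kappa$ is therefore at most $46b_{00}+2b_{11}$.
- In (p), $(M_0^2)_{aa}=10$ and $\sum k_a=2b_{11}$. A pair shares an empty site. There are at most $2b_{00}$ choices of that site and an absent $a'$, and at most $2b_{11}$ with a defective $a'$. Each allows at most three choices of $a$. The coefficient of $\kappa$ is at most $6b_{00}+26b_{11}$.

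In both situations Eq. (4) holds with

$$c_0+c_1\ge\frac{2J^2}{|\Delta|}\Big(1-w-\frac{24J^2}{\Delta^2}\Big).$$

Case (b) follows from (s), since restoring $J_p$ costs at most $|J_p|b_{11}$.

For case (a), put $w=(4|J_0|+2|J_p|)/\Delta$. If $w=0$, situation (s) applies directly. Otherwise put $t=4|J_0|/(w\Delta)$. At $\mu=t\Delta$, the Hamiltonian is a convex combination, with weights $t$ and $1-t$, of Hamiltonians of types (s) and (p) with this same $w$. The energy $\Omega(n)$ is concave in the Hamiltonian, while $\Omega_{\rm CH}$ is affine for $0\le\mu\le\Delta$. The two bounds therefore combine.

### 2. Case (c)

Take $\mu=\Delta$ and remove $J_p$ at a cost $|J_p|b_{11}$. Let $h_s$ be the $s$–$s$ hopping matrix. Equation (B1) gives

$$\Omega\ge-\tfrac12\Delta N_0-{\rm Tr}\sqrt{\mathcal M}-|J_p|b_{11},\qquad \mathcal M=\tfrac14(\Delta-h_s)^2+J^2B^TB .$$

Assume first that $\Delta\ne0$. Let $\mathcal E$ be the convolution operator with symbol $(\Delta^2/4+|v|^2)^{1/2}$. It connects only sites that differ by a vector in $2\mathbb Z^2$. Define

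$$e=\mathcal E_{ii},\qquad z=(\mathcal E^{-1})_{ii},\qquad z_1=(\mathcal E^{-1})_{i,i+2\hat x}.$$

Then $e=\Delta^2z/4+4J^2(z-z_1)$, and the series below shows that $z_1>0$.

Let $Z$ be the restriction of $\mathcal E^{-1}$ to the empty sites. We have ${\rm Tr}\sqrt{\mathcal M}\le\frac12{\rm Tr}(\mathcal MZ+Z^{-1})$, ${\rm Tr}Z^{-1}\le eN_0$ and ${\rm Tr}\,h_sZ=0$.

There are at most $b_{00}$ triples of consecutive empty sites on a line. There are at least $2N_0-b$ triples of the form empty, occupied, empty. Therefore

$${\rm Tr}\,h_s^2Z\le2J_0^2(z+z_1)b_{00},\qquad {\rm Tr}\,B^TBZ\le(4N_0-2b_{00})z-2(2N_0-b)z_1 .$$

This yields Eq. (4) with

$$c_0+c_1=J^2(z-2z_1)-\tfrac14J_0^2(z+z_1)-|J_p| . \tag{B2}$$

For $\Delta=0$, replace the four zero eigenvalues of $\mathcal E$ by $|J|/L$. The coefficients $z$ and $z_1$ still converge to their Brillouin-zone integrals. The bound acquires an error of at most $2|J|/L$, which is absorbed when $b\ge1$.

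To estimate Eq. (B2), put $E^2=\Delta^2/4+4J^2$, $y=4J^2/E^2\le1$ and $\xi=(\cos2k_x+\cos2k_y)/2$. The symbol of $\mathcal E$ is $E\sqrt{1-y\xi}$. Let $t_j=4^{-j}\binom{2j}j\le(\pi j)^{-1/2}$. The odd moments of $\xi$ vanish and $\langle\xi^{2j}\rangle=t_j^2$. So in the limit $L\to\infty$,

$$Ez=1+\sum_{j\ge1}t_{2j}t_j^2y^{2j},\qquad Ez_1=\sum_{j\ge1}t_{2j-1}t_j^2y^{2j-1}.$$

We have $\frac34t_{2j-1}\le t_{2j}\le t_{2j-1}$ and

$$\Sigma:=\sum_{j\ge1}t_{2j-1}t_j^2\le\frac18+\pi^{-3/2}\int_{3/2}^\infty\frac{dx}{x\sqrt{2x-1}}<\frac18+\frac{\sqrt2}{\pi^{3/2}}<\frac25 .$$

Hence $E(z-2z_1)\ge1-\frac54\Sigma>\frac12$ and $E(z+z_1)\le1+2\Sigma<2$. It follows that $c_0+c_1>(J^2-J_0^2)/(2E)-|J_p|$, and the right side is nonnegative in case (c). ∎

## Appendix C: Removal of domain walls

Let $\mathcal F(\rho)={\rm Tr}\,H\rho-T\mathcal S(\rho)$, with $\mathcal S$ the von Neumann entropy, and let $\mathcal F_0$ be its minimum. Distances are taken in the maximum norm. The constant $C$ depends only on the hopping amplitudes.

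Fix $R\ge\max(r,3)$. Fix also a set $S$ of bonds whose end sites form a connected set, and let $N_S$ count the wall bonds in $S$.

**Lemma.** *Put $\zeta=4r^2\varepsilon+T\ln72$. If $C/\ln R\le c/4$ and $20R^2\zeta\le c/4$, then every state $\rho$ satisfies*

$$\mathcal F(\rho)\ge\mathcal F_0+\tfrac c2\langle N_S\rangle_\rho-2\zeta|S| . \tag{C1}$$

### 1. Locating the walls

Given $n$, grow a set $U$ of sites, starting from the ends of $S$. Whenever a wall bond has both ends in $U$, add all sites within distance $R$ of those ends. Continue until nothing changes, and let $\Gamma$ be the set of wall bonds with both ends in $U$.

Every plaquette contains an even number of bonds of $\Gamma$. If some closed row contains an odd number, then every row does, and $|\Gamma|\ge L$. The same holds for columns. In either case, add the row and the column through a fixed site of $S$ and resume the growth. These two loops then contain even numbers of bonds of $\Gamma$.

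At the end, every closed loop contains an even number of bonds of $\Gamma$. So there is a function $\theta_i=\pm1$ on the torus that changes sign exactly across $\Gamma$. Since $U$ is connected, we can choose $\theta=\sigma$ on $U$. Moreover,

$$|\Gamma|\ge N_S,\qquad |U|\le2|S|+20R^2|\Gamma| . \tag{C2}$$

The procedure looks only at sites of $U$. Its outcomes $\omega=(U,n|_U)$ therefore partition the configurations, and $\sum_\omega2^{-|U_\omega|}=1$. Let $P_\omega$ be the corresponding projectors, $p_\omega={\rm Tr}P_\omega\rho$ and $\rho_\omega=P_\omega\rho P_\omega/p_\omega$.

This measurement leaves $\langle H_0\rangle$ unchanged. The term $V_X$ commutes with each $P_\omega$ whose set $U_\omega$ misses $X$. Its expectation thus changes by at most $2\varepsilon$ times the probability that $U$ meets $X$.

Measurement does not decrease entropy, and $-\sum p_\omega\ln p_\omega\le\ln2\sum p_\omega|U_\omega|$ by the sum rule above. Hence

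$$\mathcal F(\rho)\ge\sum_\omega p_\omega\big[\mathcal F(\rho_\omega)-(2r^2\varepsilon+T\ln2)|U_\omega|\big]. \tag{C3}$$

### 2. Transferring the walls to an auxiliary crystal

Fix an outcome $\omega$ with $\Gamma\neq\emptyset$. Let $Q$ be the set of ends of $\Gamma$, and let $d_i$ be the distance from $i$ to $Q$. For $i\notin Q$ define

$$\phi(i)=\begin{cases}i,&\theta_i=+1,\\ i+\hat x,&\theta_i=-1.\end{cases}$$

Since $\theta_{\phi(i)}=\theta_i$, the map $\phi$ is injective. Let $n^+$ and $n^\theta$ be the configurations with $\sigma\equiv1$ and $\sigma=\theta$. Then $n^\theta_i=n^+_{\phi(i)}$ for $i\notin Q$, and $n=n^\theta$ on $U$.

Take an auxiliary torus with configuration $n^+$, in a ground state of $H_0$ with a definite fermion number. Write $\psi_i$ for the vector of fermion operators at site $i$ of the system, and $\chi_i$ for that of the auxiliary torus. Define

$$\alpha_i=\frac\pi2\max\Big(0,\,1-\frac{\ln d_i}{\ln R}\Big)\quad(i\notin Q),\qquad \alpha_i=\frac\pi2\quad(i\in Q).$$

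Introduce new modes by

$$\psi'_{\phi(i)}=\psi_i\cos\alpha_i+\chi_{\phi(i)}\sin\alpha_i,\qquad \chi'_i=\psi_i\sin\alpha_i-\chi_{\phi(i)}\cos\alpha_i\qquad(i\notin Q).$$

On the remaining sites put $\chi'_i=\psi_i$ for $i\in Q$, and $\psi'_j=\chi_j$ for $j$ outside the image of $\phi$.

The new auxiliary configuration is $n^\theta$. The new system has $n'_{\phi(i)}=n_i$, and $n'=n^+$ outside the image of $\phi$.

Mixing occurs only for $i\in U$, where the configuration is definite and the orbitals match. Each site outside $U$ is carried to $\phi(i)$ with all its six states. The transformation is therefore unitary, even when the composites outside $U$ are in a superposition. Let $\rho'$ be the resulting reduced state of the system.

### 3. Energy and entropy balance

The terms of $H_0$ involve pairs of sites at distance at most one. We compare the total $H_0$ of both tori before and after the transformation. On-site terms are unchanged in total.

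Consider a pair $i,j\notin Q$. Then $\theta_i=\theta_j$, so $\phi$ translates the pair. If $\alpha_i=\alpha_j=0$, its terms are only relabelled. Otherwise both sites lie in $U$, and the same hopping matrix $h_{ij}$ occurs in all four terms:

$$\psi'^\dagger_{\phi(i)}h_{ij}\psi'_{\phi(j)}+\chi'^\dagger_ih_{ij}\chi'_j=\cos(\alpha_i-\alpha_j)\big[\psi^\dagger_ih_{ij}\psi_j+\chi^\dagger_{\phi(i)}h_{ij}\chi_{\phi(j)}\big]+\text{mixed terms}.$$

Each mixed term contains a single auxiliary operator and has zero expectation.

Two kinds of pairs remain. A pair that meets $Q$ has $d\le1$ at both sites, so $\chi'=\psi$ there. A pair that is not the image of a pair outside $Q$ contains no site $\phi(i)$ with $d_i\ge2$, so $\psi'=\chi$ there. These terms are exchanged between the two tori without change.

At most $8d|Q|$ sites have $d_i=d$, and $|Q|\le2|\Gamma|$. The total energy thus changes by at most a constant times

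$$\sum_{\text{pairs}}(\alpha_i-\alpha_j)^2\le{\rm const}\,|\Gamma|\sum_{d=1}^{R}\frac{d}{(d\ln R)^2}\le{\rm const}\,\frac{|\Gamma|}{\ln R}.$$

The auxiliary torus starts with energy $\Omega_{\rm CH}$. By Eq. (3), it ends with at least $\Omega_{\rm CH}+c|\Gamma|$. Hence

$$\langle H_0\rangle_{\rho'}\le\langle H_0\rangle_{\rho_\omega}-(c-C/\ln R)|\Gamma| . \tag{C4}$$

Next, the restriction of $\rho'$ to $\phi(U^c)$ is the relabelled restriction of $\rho_\omega$ to $U^c$. Since $R\ge r$, the map $\phi$ pairs the $r\times r$ squares inside $U^c$ with those inside $\phi(U^c)$ by translations. On each side at most $r^2|U|$ squares are left over, so

$$\langle V\rangle_{\rho'}\le\langle V\rangle_{\rho_\omega}+2r^2\varepsilon|U| . \tag{C5}$$

By subadditivity and the Araki-Lieb inequality [17], each state's entropy differs from that of the common restriction by at most $|U|\ln6$. So $\mathcal S(\rho')\ge\mathcal S(\rho_\omega)-2|U|\ln6$.

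Using $\mathcal F(\rho')\ge\mathcal F_0$, we obtain

$$\mathcal F(\rho_\omega)\ge\mathcal F_0+\tfrac34c|\Gamma|-(2r^2\varepsilon+2T\ln6)|U| .$$

This also holds trivially when $\Gamma=\emptyset$. Together with Eqs. (C2) and (C3), it proves the Lemma. ∎

## Appendix D: Derivation of Theorem 3

**Static composites.** Suppose $V$ commutes with all $n_i$. Apply parts 2 and 3 of Appendix C to a ground state in the configuration $n$. Take $\theta=\sigma$, let $\Gamma$ be the set of all wall bonds, and put $U=\{i:d_i\le R\}$. Then $n'=n^+$ and $|U|\le18R^2b$. Under the conditions of the Lemma, Eqs. (C4) and (C5) show that the energy drops by at least $cb/2$. This proves the last statement of the theorem.

**An exponential moment.** Now let $V$ be general. Put $\beta=1/T$, $\mathcal Z={\rm Tr}\,e^{-\beta H}$ and $K=H-\frac c2N_S$. Minimizing $\mathcal F(\rho)-\frac c2\langle N_S\rangle_\rho$ and using Eq. (C1) gives

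$${\rm Tr}\,e^{-\beta K}\le e^{2\beta\zeta|S|}\,\mathcal Z . \tag{D1}$$

Fix $a>0$, put $t=2a/c$, and assume $\beta\ge t$. For $0\le u\le t$, the operator $\Phi(u)=e^{ucN_S/2}e^{-uH}$ satisfies

$$\Phi'=-(K+D_u)\Phi,\qquad D_u=e^{ucN_S/2}\,V\,e^{-ucN_S/2}-V .$$

At most $2r^2|S|$ squares contribute to $D_u$, and each touches at most $4r^2$ bonds. Thus

$$\|D_u\|\le D:=4r^2\varepsilon\,e^{4r^2a}|S| .$$

Expand $\Phi(t)$ in its Dyson series around $K$. Apply Hölder's inequality for Schatten norms to each term, using $\|e^{-uK}\|_{\beta/u}=({\rm Tr}\,e^{-\beta K})^{u/\beta}$. This gives

$$\|\Phi(t)\|_{\beta/t}\le e^{tD}\,({\rm Tr}\,e^{-\beta K})^{t/\beta}.$$

A second use of Hölder's inequality, together with Eq. (D1), yields

$$\langle e^{aN_S}\rangle=\frac{{\rm Tr}\,\Phi(t)\,e^{-(\beta-t)H}}{\mathcal Z}\le\frac{\|\Phi(t)\|_{\beta/t}}{\mathcal Z^{t/\beta}}\le e^{t(D+2\zeta|S|)} .$$

Given $a$, first choose $R$ as the Lemma requires. Then choose $\varepsilon_0$ and $T_0$ so small that the Lemma applies, $T_0\le1/t$, and the last exponent is at most $|S|$. These choices do not depend on $S$ or $L$. Markov's inequality gives

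$${\rm Prob}(\text{all bonds of }S\text{ are wall bonds})\le e^{-(a-1)|S|}. \tag{D2}$$

**Counting contours.** The duals of the wall bonds decompose into simple closed loops. For each loop, the ends of the bonds that it crosses form a connected set, so Eq. (D2) applies.

If $\sigma_i\ne\sigma_j$, then some loop either has length $\ell\ge L$, or is shorter and surrounds $i$ or $j$. There are at most $4\ell^23^\ell$ such loops of length $\ell$. Therefore

$$1-\langle\sigma_i\sigma_j\rangle\le8\sum_{\ell\ge4}\ell^2\,(3e^{1-a})^\ell .$$

For large $a$ the right side is less than $\eta$, uniformly in $i$, $j$ and $L$. ∎
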